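\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Blow-up on global attractors]{Blow-up and loss of regularity on the global attractors of 3-D wave equations with displacement dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the global attractor of the 3-D weakly damped wave equation need not be regular. For every energy-supercritical exponent $r\in(2,4]$ we construct a smooth damping coefficient $\sigma(x,w)$, comparable to $1+|w|^r$, for which a trajectory of the attractor blows up in $L_\infty$ in finite time. We also show that for a H\"older continuous coefficient $\sigma(w)$, independent of $x$, the attractor need not be bounded in $H^2(\Omega)\times H^1(\Omega)$.
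\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. This paper is concerned with the problem
\begin{gather}
w_{tt}+\sigma(x,w)w_t-\Delta w+f(w)=0\quad\text{in }(0,\infty)\times\Omega,\label{eq}\\
w=0\quad\text{on }(0,\infty)\times\partial\Omega,\label{bc}\\
w(0,\cdot)=w_0,\qquad w_t(0,\cdot)=w_1\quad\text{in }\Omega,\label{ic}
\end{gather}
with a positive coefficient $\sigma$. We put
\[
\HH=H_0^1(\Omega)\times L_2(\Omega),\qquad \HH_1=(H^2(\Omega)\cap H_0^1(\Omega))\times H_0^1(\Omega).
\]

If the strong damping $-\Delta w_t$ is added to \eqref{eq}, the long time behaviour is regular. Khanmamedov \cite{K1} proved that the global attractor is then bounded in $\HH_1$ for every continuous $\sigma=\sigma(w)\ge0$ of at most quartic growth. Without strong damping, regular attractors were obtained in one and two dimensions in \cite{GP} and \cite{PZ2}. In three dimensions, Pata and Zelik \cite{PZ} constructed attractors in a topology weaker than that of $\HH$, and a strong attractor for bounded $\sigma$; see also \cite{K2}. In \cite[Remark 2.2]{K1} two questions are listed as open for unbounded $\sigma$: the existence of the attractor in the strong topology of $\HH$, and its regularity. More recently, Liu, Meng and Zhang \cite{LMZ} obtained the strong attractor, together with results on its regularity, for $x$-independent $C^1$ coefficients of at most quartic growth.

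The regularity question is related to an older one. If $f=0$ and $\partial_s\Sigma=\sigma$, a suitable time primitive of $w$ solves
\begin{equation}\label{vel}
y_{tt}-\Delta y+\Sigma(x,y_t)=0 .
\end{equation}
By the monotonicity method of Lions and Strauss \cite{LS}, equations of this type are globally well posed whatever the growth of $\Sigma$. It is not clear, however, that their solutions stay smooth. For $\sigma=|w|^r$ the natural scaling is $w\mapsto k^{1/r}w(kt,kx)$, so the energy is supercritical when $r>2$. Wakasa and Yordanov \cite{WY} proved that radial solutions remain smooth for all such powers, and described the nonradial case as open.

We give two negative answers to the regularity question. The first covers all supercritical exponents allowed in \cite{K1}. For each $r\in(2,4]$, and for sources as simple as $f(w)=-\lambda\sin w$, there is a smooth coefficient $\sigma(x,w)$, comparable to $1+|w|^r$, with the following properties. The problem is well posed in $\HH$ and has a compact global attractor, but a smooth trajectory of this attractor blows up in $L_\infty$ in finite time. The second answer stays within the hypotheses of \cite{K1}. It shows that the regularity theorem of that paper becomes false when the strong damping is removed.

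To reach all $r>2$, the damping must move energy from scale $1$ to scale $1/n$ with almost no loss, although it can only oppose the velocity. We do this in two steps. First the damping imprints on a monotone wave about $n^2$ converging spherical pulses with random signs. The pulses largely cancel while they overlap, and they separate when they focus at points of a sphere. There the damping acts on the positive pulses only. The waves emitted in this second step all have the same sign, and they add up at the centre of the sphere. The process then repeats at the smaller scale.

The idea of building a solution first and reading off the nonlinearity afterwards is taken from Tao's discretely self-similar blow-up for defocusing wave systems \cite{T}. Blow-up for scalar defocusing equations has since been obtained in \cite{CIP,SWZ}. In those works the source is supercritical, whereas here it is globally Lipschitz and the singularity is caused by the damping. Our use of random signs follows Salem and Zygmund \cite{SZ}. The second example rests on a resonance of the kind familiar from nonlinear geometric optics \cite{JMR}.

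\section{Well-posedness and the statement of the main results}

Let $\lambda_1<\lambda_2\le\dots$ and $\varphi_1>0,\varphi_2,\dots$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\Delta$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the product of $L_2(\Omega)$. Our assumptions are
\begin{align}
&\bullet\ f\in C^1(\R),\quad \sup|f'|<\infty,\quad \liminf_{|s|\to\infty}f(s)/s>-\lambda_1,\label{f}\\
&\bullet\ \sigma\in C(\overline\Omega\times\R),\quad c_1(1+|s|^r)\le\sigma(x,s)\le c_2(1+|s|^r),\label{s}
\end{align}
where $c_1>0$ and $0\le r\le4$. Let $\Sigma$, $\Theta$ and $\widehat f$ be the primitives in $s$ of $\sigma$, $\sqrt\sigma$ and $f$ that vanish at $s=0$.

A \emph{weak solution} is a distributional solution of \eqref{eq} such that, locally in time, $(w,w_t)\in L_\infty(\HH)$ and $\sqrt\sigma\,w_t\in L_2(L_2(\Omega))$. For such a solution $\sigma w_t=\partial_t\Sigma(x,w)\in L_2(L_{6/5}(\Omega))$, and $(w,w_t)$ is weakly continuous in $\HH$. The next lemma uses the time integration device of \cite{PZ}.

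\begin{lemma}\label{comp}
Assume \eqref{f}, \eqref{s}, and let $w$ be a weak solution on $[t_0,t_1]$.

{\rm(i)} Let $v$ have the regularity of a weak solution and the same Cauchy data as $w$ at $t_0$. If $v$ solves \eqref{eq} with right-hand side $\partial_tR$, where $R\in C([t_0,t_1];L_2(\Omega))$, then
\[
\|w(t)-v(t)\|\le\int_{t_0}^te^{\omega(t-\tau)}\|R(\tau)-R(t_0)\|\,d\tau,\qquad \omega=1+\sup|f'|.
\]

{\rm(ii)} Let $v$ be a classical solution in a cone $\{t_0\le t<t_1,\ |x|\le t_1-t\}\subset\R\times\Omega$, with the same Cauchy data as $w$ on its base. Then $w=v$ in the cone.
\end{lemma}

\begin{proof}
Put $z=\int_{t_0}^t(w-v)$ and $J=\int_{t_0}^t(f(w)-f(v))$, and let $R=0$ in case (ii). Then
\[
z_{tt}-\Delta z+\Sigma(x,w)-\Sigma(x,v)+J=R(t_0)-R .
\]
We test this with $\theta z_t$, where $\theta=1$ in case (i), and $\theta=(t_1-\delta-t-|x|)_+$ with $\delta>0$ in case (ii). We have $\theta_t+|\nabla\theta|\le0$ and $|J_t|\le\sup|f'|\,|z_t|$, and $\Sigma$ is increasing in $s$. Hence $Y^2=\int\theta(z_t^2+|\nabla z|^2+J^2)\,dx$ satisfies
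\[
\tfrac12(Y^2)'\le\omega Y^2+Y\|R-R(t_0)\|,\qquad Y(t_0)=0 .
\]
Gronwall's lemma gives both assertions.
\end{proof}

A \emph{global attractor} is a compact subset of $\HH$ that is invariant and attracts every bounded set in the norm of $\HH$. The next theorem is essentially known \cite{PZ,LMZ}. We include a proof, by the energy method of \cite{B}, because our coefficient may depend on $x$.

\begin{theorem}\label{wp}
Under conditions \eqref{f} and \eqref{s}, problem \eqref{eq}--\eqref{ic} has a unique global weak solution for all $(w_0,w_1)\in\HH$. The corresponding semigroup $S(t)$ has a global attractor $\mathcal A$. It consists of the values of all solutions that are defined on $\R$ and bounded in $\HH$.
\end{theorem}

\begin{proof}
Let $E=\frac12(\|w_t\|^2+\|\nabla w\|^2)+\langle\widehat f(w),1\rangle$. Galerkin's method gives a solution with
\begin{equation}\label{en}
E(t)+\int_{t_0}^t\|\sqrt\sigma\,w_t\|^2d\tau\le E(t_0)
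\end{equation}
for $t_0=0$. To pass to the limit one writes $\sigma w_t=\partial_t\Sigma(x,w)$ and $\sqrt\sigma\,w_t=\partial_t\Theta(x,w)$. By Lemma \ref{comp} the solution is unique, so \eqref{en} holds for all $t_0\le t$. The same limit passage shows that $S(t)$ is sequentially weakly continuous.

Next we show that \eqref{en} is an equality for $t_0>0$. Integrate \eqref{eq} over $[t,t+h]$ and test with $h^{-2}(w(t+h)-w(t))$. By \eqref{s},
\[
0\le(\Sigma(x,b)-\Sigma(x,a))(b-a)\le C(\Theta(x,b)-\Theta(x,a))^2 .
\]
The difference quotients of $\Theta(x,w)$ converge in $L_2$, so dominated convergence applies to the damping term as $h\to0$. This gives equality for almost all $t_0,t$. Since $E$ is monotone, equality holds for all positive $t_0,t$.

Testing \eqref{eq} with $w$, and using \eqref{en} and $\int\sigma w^2dx\le C(1+\|w\|_{L_6}^6)$, we find
\begin{equation}\label{vir}
\Big|\int_{t_0}^{t_0+T}\big(\|w_t\|^2+\|\nabla w\|^2+\langle f(w),w\rangle\big)dt\Big|\le C(1+\sqrt T),
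\end{equation}
where $C$ depends only on a bound for $E(t_0)$. By \eqref{f}, \eqref{en} and \eqref{vir} there is a bounded absorbing set.

Let $\{\xi_k\}$ be bounded in $\HH$ and $t_k\to\infty$. Along a subsequence, $S(t_k+t)\xi_k$ converges weakly for each $t$ to a bounded solution $w$ defined on $\R$. By Helly's theorem we may assume that the energies converge to $E(t)+d(t)$, with $d\ge0$. The energy equality for $w$ and lower semicontinuity show that $d$ is nonincreasing. Applying \eqref{vir} to the sequence and to $w$, we get
\[
Td(0)\le\int_{-T}^0d(t)\,dt\le C(1+\sqrt T).
\]
Thus $d(0)=0$, and $S(t_k)\xi_k$ converges strongly to a point of the invariant set $\mathcal A$ described in the theorem. This proves that $\mathcal A$ is attracting. Taking $\xi_k\in\mathcal A$ shows that it is compact.
\end{proof}

The main results are the following two theorems.

\begin{theorem}\label{main}
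Let $2<r\le4$. Let $f\in C^\infty(\R)$ satisfy \eqref{f}, with $f''$ and $f'''$ bounded, $f(0)=0$ and $f'(0)<-\lambda_1$. Then there is a coefficient $\sigma\in C^\infty(\overline\Omega\times\R)$ that satisfies \eqref{s} and
\begin{equation}\label{ds}
|\partial_s\sigma(x,s)|\le C(1+|s|^{r-1}),\qquad |\nabla_x\sigma(x,s)|\le C(1+|s|^{2r}),
\end{equation}
and a trajectory $w$ lying on $\mathcal A$, smooth for all sufficiently negative $t$, such that
\[
\limsup_{t\uparrow0}\|w(t)\|_{L_p(\Omega)}=\infty\qquad\text{for all }3r<p\le\infty .
\]
In particular, $\mathcal A$ is not bounded in $H^{\beta}(\Omega)\times L_2(\Omega)$ for any $\beta>\frac32-\frac1r$, and problem \eqref{eq}--\eqref{ic} is not globally solvable in $\HH_1$.
\end{theorem}

\begin{theorem}\label{hold}
Let $0<\alpha<\beta\le1$. There are $f\in C_0^\infty(\R)$ and an $x$-independent coefficient $\sigma\in C^\alpha(\R)$, with $\frac12\le\sigma\le\frac32$, such that $\mathcal A$ is not bounded in $H^{1+\beta}(\Omega)\times L_2(\Omega)$. If $\beta>\frac12$, the same holds for the unbounded coefficient $\sigma(s)+(|s|-2)_+^4$.
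\end{theorem}

\begin{remark}
The numbers $3r$ and $\frac32-\frac1r$ are the scale-invariant exponents. As $r\downarrow2$ they tend to $6$ and $1$, the exponents of the energy space. A singularity of size $|t|^{-1/r}$ on the scale $|t|$ carries energy of order $|t|^{1-2/r}$, so the condition $r>2$ is optimal from the point of view of scaling. We prove no regularity theorem for $r\le2$. We also do not settle the case of a coefficient that is both smooth and independent of $x$, such as $1+w^4$.
\end{remark}

\begin{remark}\label{whole}
The blow-up is constructed inside a backward light cone, and the construction does not use $r\le4$. For every $r>2$ it gives blow-up from $C_0^\infty(\R^3)$ data for \eqref{eq} with $f=0$, and hence for \eqref{vel}; see the end of Section 4. The dependence on $x$ can be traded for three more components. Indeed, in the cone $\mathbf w=(w,x_1,x_2,x_3)$ solves the translation invariant system $\mathbf w_{tt}+\sigma(\mathbf w)\mathbf w_t-\Delta\mathbf w=0$, with a smooth positive scalar coefficient of growth $r$.
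\end{remark}

\section{Amplification of a monotone wave}

In Sections 3 and 4, $r>2$ is fixed, $\Box=\partial_t^2-\Delta$, and $\Box^{-1}$ is the forward solution operator on $\R^{1+3}$. The closed ball of radius $\rho$ about $0$ is denoted by $B_\rho$. For a large integer $n$ we put
\[
L=\log n,\qquad K=nL,\qquad \Lambda=K^{1/r}.
\]
The symbol $o(1)$ refers to $n\to\infty$. Constants $C$ do not depend on $n$, while constants $C_n$ may. A small number $\eps>0$, independent of $n$, will be fixed in Lemma \ref{step}.

We need two profiles. Take $\phi\in C_0^\infty(-4,4)$ with zero integral, nondecreasing on $(-\infty,1]$ and equal to $2+t$ on $[-1,1]$. Then
\[
\Phi(t,x)=\frac12\int_{-1}^1\phi(t+\tau|x|)\,d\tau
\]
is a smooth solution of $\Box\Phi=0$, and
\begin{equation}\label{Phi}
\begin{aligned}
&\Phi=0\ \text{ if }\big||t|-|x|\big|\ge4,&&|\partial^\alpha\Phi|\le C_\alpha(1+|t|)^{-1},\\
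&\Phi=2+t\ \text{ if }|t|+|x|\le1,&&\Phi_t\ge0\ \text{ if }t+|x|\le1 .
\end{aligned}
\end{equation}
Next take a smooth nonzero $G\ge0$, radial in $x$ and supported in $\{|t|+|x|<\frac18\}$, and let $Z=\Box^{-1}G\ge0$. For $|x|\ge\frac14$ we have
\[
Z(t,x)=\Gamma(t-|x|)/|x|,
\]
where $\Gamma\in C_0^\infty(-\frac18,\frac18)$ is nonnegative and nonzero. Choose a regular value of $\Gamma$ in $(0,\max\Gamma)$, and translate $G$ in time so that $\Gamma$ first takes this value at $0$. After also multiplying $G$ by a small constant, we have $\operatorname{supp}G\subset\{|t|+|x|<\frac14\}$ and
\begin{gather}
Z=0\ \text{ if }\big|t-|x|\big|\ge\tfrac14,\qquad Z\le C(1+|t|)^{-1},\qquad Z+|Z_t|\le\tfrac18,\label{Z}\\
\Gamma(0)>0,\qquad\Gamma'(0)>0,\qquad \Gamma\le\Gamma(T)\ \text{ on }(-\infty,T]\ \text{ for all $T$ near }0.\label{Gam}
\end{gather}

Let $y_1,\dots,y_N$ be a maximal $L/n$-separated subset of the unit sphere, so that $N\asymp n^2/L^2$. Write
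\[
\Phi^i(t,x)=\Phi(n(t+1),n(x-y_i)),
\]
and define $G^i$ and $Z^i$ in the same way. Below $-2\le t\le0$ and $d=n|t+1|$.

If $d\le L/4$, the functions $\Phi^i(t,\cdot)$ have disjoint supports, and so do the $Z^i(t,\cdot)$. For any $d$ and any $|x|\ge\frac14$,
\begin{equation}\label{count}
\#\big\{i:\ \big|n|x-y_i|-d\big|\le4\big\}\le C(1+d/L).
\end{equation}
Indeed, the disjoint caps of radius $L/(2n)$ about these points lie in the zone $\{|y|=1,\ |n|x-y|-d|\le L\}$, whose area is at most $C(d+L)L/n^2$.

\begin{lemma}\label{signs}
There are signs $\epsilon_i=\pm1$ such that $I=\{i:\epsilon_i=1\}$ has at least $N/2$ elements and $W=\sum\epsilon_i\Phi^i$ satisfies, for $|\alpha|\le4$,
\begin{align}
|\partial^\alpha W|&\le Cn^{|\alpha|}&&\text{in }[-2,0]\times\R^3,\label{W1}\\
|\partial^\alpha W|&\le Cn^{|\alpha|}d^{-1/2}&&\text{if }|x|\ge\tfrac14,\ d\ge L/4.\label{W2}
\end{align}
\end{lemma}

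\begin{proof}
For $d\le L/4$ the bound \eqref{W1} holds for all signs. Put $q=n^{-2|\alpha|}\sum_i|\partial^\alpha\Phi^i|^2$. In the region of \eqref{W2}, \eqref{Phi} and \eqref{count} give $q\le C/(dL)$. For $|x|\le\frac14$ we have $q\le CN/n^2\le C/L$.

Choose the signs independently and uniformly. By Hoeffding's inequality, at a given point
\[
\mathbb P\big(n^{-|\alpha|}|\partial^\alpha W|>8\sqrt{qL}\big)\le2n^{-32}.
\]
Since $W=0$ for $|x|\ge3$, we can cover the relevant parts of the two regions by $n^{-4}$-nets with $O(n^{16})$ points. For some choice of signs the bound $8\sqrt{qL}$ holds at all these points and for all $|\alpha|\le4$. The Lipschitz constant of $n^{-|\alpha|}\partial^\alpha W$ is at most $CnN\le Cn^3$, so \eqref{W1} and \eqref{W2} follow. If $|I|<N/2$, we reverse all the signs.
\end{proof}

Define
\begin{equation}\label{A}
A=\frac{\Lambda K}{|I|\,\Gamma'(0)}\asymp\frac{\Lambda L^3}{n}.\qquad\text{Since $r>2$,}\quad A\sqrt n\to0 .
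\end{equation}
Fix smooth functions $\chi,\theta,\zeta$ with values in $[0,1]$ as follows:
\begin{itemize}
\item $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$;
\item $\theta\in C_0^\infty(-1,2)$ and $\theta=1$ on $[0,1]$;
\item $\zeta\in C_0^\infty(\{\frac14<|x|<2\})$ and $\zeta=1$ for $\frac13\le|x|\le\frac74$.
\end{itemize}
With $\chi_n=\chi(n(t+\frac32))$, put
\begin{gather*}
V=A\chi_nW-A\sum_{i\in I}Z^i,\qquad F_*=\eps n\,\theta(n(t+\tfrac32))\zeta(x),\\
F_0=F_*-\Box(A\chi_nW),\qquad F_i=An^2G^i\ \ (i\in I),\qquad F=F_0+\sum_{i\in I}F_i .
\end{gather*}
Then $\Box V=F_*-F$. By \eqref{W2} and \eqref{A},
\begin{equation}\label{small}
nA|W|+A|W_t|=o(1)\qquad\text{for }-\tfrac32\le t\le-\tfrac54,\quad|x|\ge\tfrac14 .
\end{equation}
The function $\Box(A\chi_nW)$ is supported where $F_*=\eps n$, and it is $o(n)$ by \eqref{small}. Hence, for large $n$, \emph{all the forces $F_0$ and $F_i$ are nonnegative}.

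The next lemma shows that near the origin $-V$ is a monotone wave, larger than the original one by the factor $\Lambda$.

\begin{lemma}\label{V}
Let $c_*=L\Gamma(0)/\Gamma'(0)$ and $p_*=|I|^{-1}\sum_{i\in I}y_i$. Then
\begin{gather}
-\Lambda^{-1}V(t/K,x/K)=c_*+t+p_*\cdot x+o(1)\quad\text{in }C^4([-2,0]\times B_6),\label{V1}\\
-o(\Lambda)\le-V(t,x)\le-V(-2/K,x)+o(\Lambda)\quad(-2\le t\le-2/K,\ |x|\le2/K),\label{V2}\\
|V|\le CA\quad(|x|\ge\tfrac14),\qquad \|V(t)\|_{H^k(\R^3)}\le C_kAn^{k-1/2}\quad(k\ge1).\label{V3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{W1}, the term $A\chi_nW$ is negligible in \eqref{V1} and \eqref{V2}. For $|x|\le\frac12$,
\[
Z^i(t,x)=\frac{\Gamma\big(n(t+1-|x-y_i|)\big)}{n|x-y_i|}.
\]
This and \eqref{Gam} give \eqref{V2}. By Taylor's formula,
\[
nZ^i(t/K,x/K)=\Gamma(0)+\Gamma'(0)\,\frac{t+y_i\cdot x}{L}+O(L^{-2})
\]
in $C^4([-2,0]\times B_6)$. Summing over $I$ and using \eqref{A}, we obtain \eqref{V1}.

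The first bound in \eqref{V3} follows from \eqref{Z}, \eqref{count} and \eqref{W1}. The Cauchy data of the $\Phi^i$ at $t=-1$ have disjoint supports, and so do the $G^i$. The energy estimate therefore bounds the $H^k$ norms of $W$ and $\sum Z^i$ by $C_k\sqrt N\,n^{k-3/2}$, which gives the second bound.
\end{proof}

Put
\[
\gamma=\min\{1,r-2\},\qquad\nu=\tfrac72+\tfrac\gamma4 .
\]
We call a function $v$ on $(-\infty,-2]\times B_6$ \emph{prepared} if it is smooth near $t=-2$ and there is an affine function $l=c+t+p\cdot x$, with $10\le c\le\Lambda^{3/4}$ and $|p|\le1$, such that
\begin{gather}
\|(v-l)(-2)\|_{H^\nu(B_6)}+\|v_t(-2)-1\|_{H^{\nu-1}(B_6)}\le\eps,\label{P1}\\
-\Lambda^{3/4}\le v(t,x)\le v(-2,x)+\tfrac1{10}\qquad\text{for }t\le-2,\ |x|\le2.\label{P2}
\end{gather}
We now show that, along a continuation of a prepared function, the force $F$ is a damping term. The reason is that, at each point $x$, the force acts at values of $v$ that are taken at no other relevant time.

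\begin{lemma}\label{damp}
Let $n$ be large. Let a prepared function $v$ be continued to $[-2,0]\times B_6$ as $v=\bar v+V$, where $\bar v$ is smooth and
\begin{equation}\label{bar}
|\bar v-l|+|\bar v_t-1|\le\tfrac14\qquad\text{on }[-2,0]\times B_2 .
\end{equation}
Then there is a nonnegative $b\in C_0^\infty(\R^3\times\R)$, supported in $\{\frac14\le|x|\le2,\ |s-c|\le5\}$, such that
\begin{align}
b(x,v)\,v_t&=F&&\text{for }-2\le t\le0,\ |x|\le-t,\label{b1}\\
b(x,v)&=0&&\text{for }t\le-2,\ |x|\le2.\label{b2}
\end{align}
The $C^1$ norm of $b$ is bounded in terms of $n$ and $\|v\|_{C^2([-2,0]\times B_2)}$.
\end{lemma}

\begin{proof}
Consider the cylinders
\[
Q_0=[-2,-\tfrac54]\times\{\tfrac14\le|x|\le2\},\qquad Q_i=\{n|t+1|\le\tfrac12,\ n|x-y_i|\le\tfrac14\}\quad(i\in I).
\]
For $i\in\{0\}\cup I$, the support of $F_i$ lies in the interior of $Q_i$. We claim that $v_t\ge\frac12$ on $Q_i$ and that
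\begin{equation}\label{fresh}
v(t,x)\ne v(t',x)
\end{equation}
whenever $(t',x)\in\operatorname{supp}F_i$, $(t,x)\notin Q_i$, and either $t\le-2$ or $|x|\le-t$.

Let $i=0$. On $Q_0$ the $Z^k$ vanish, so $V_t=o(1)$ by \eqref{small}, and $v_t\ge\frac12$. By \eqref{V3} we have $v(t',x)=\bar v(-\frac32,x)+o(1)$. On the other hand, \eqref{P2}, \eqref{bar} and \eqref{V3} give
\begin{align*}
v(t,x)&\le\bar v(-\tfrac32,x)-\tfrac38+\tfrac1{10}&&\text{for }t\le-2,\\
v(t,x)&\ge\bar v(-\tfrac32,x)+\tfrac3{16}-o(1)&&\text{for }t\ge-\tfrac54 .
\end{align*}
This proves \eqref{fresh}.

Let $i\in I$, and write $T=n(t+1)$, $X=n(x-y_i)$ and $t_*=-1-\frac1{2n}$. For $|X|\le\frac14$ and $|T|\le L/4$, all $\Phi^k$ and $Z^k$ with $k\ne i$ vanish. Thus on $Q_i$
\[
v=\bar v+A\big(2+T-Z(T,X)\big).
\]
By \eqref{Z} we get $v_t\ge\frac12$ on $Q_i$ and $v(t',x)\ge\bar v(t_*,x)+\frac{13}8A$.

For $-L/4\le T\le-\frac12$ we have $W=\Phi^i\le\frac32$, by \eqref{Phi}. For $T\le-L/4$ we have $|W|\le CL^{-1/2}$, by \eqref{W2}. Since $\bar v$ increases in $t$ and $Z\ge0$, it follows that
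\[
v(t,x)\le\bar v(t_*,x)+\tfrac32A\qquad\text{for }-2\le t\le t_* .
\]
By \eqref{P2} and \eqref{bar}, the same bound holds for $t\le-2$. Finally, if $T>\frac12$, then $|x|>-t$. The claim is proved.

The map $(t,x)\mapsto(x,v(t,x))$ is therefore a diffeomorphism on the interior of $Q_i$. Define $b_i$ on its image by $b_i(x,v(t,x))=F_i(t,x)/v_t(t,x)$, and extend it by zero. This function is smooth and nonnegative. By \eqref{fresh}, $b=\sum b_i$ satisfies \eqref{b1} and \eqref{b2}. The assertions about its support and its norm follow from \eqref{bar}, \eqref{V3} and $v_t\ge\frac12$.
\end{proof}

\section{Blow-up on the attractor}

We have to take into account the source and a background damping of size $1+|w|^r$. After rescaling, the background damping has limited smoothness near $w=0$, and the following lemma deals with this. Its proof uses an integration by parts that is standard in the study of superposition operators; compare \cite{BM}.

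\begin{lemma}\label{sup}
Let $u$ be supported in $B_{10}$, with $\|u\|_{H^\nu}+\|u\|_{L_\infty}\le H$. Let $P\in C^\infty(\R)$ satisfy $P(0)=0$ and
\begin{equation}\label{Pb}
|P'|+|P''|+|P'''|+|s|^{1-\gamma}|P''''|\le\eta\qquad\text{on }[-H,H].
\end{equation}
Then $\|P(u)\|_{H^\nu}\le C(H)\eta$.
\end{lemma}

\begin{proof}
Since $\nu>\frac72$, $u$ is bounded in $C^2$. Let $D$ be one of the derivatives $\partial_{x_k}$. It suffices to estimate $\nu-3$ derivatives in the direction $x_k$ of
\[
D^3P(u)=P'(u)D^3u+3P''(u)Du\,D^2u+Y,\qquad Y=P'''(u)(Du)^3 .
\]
Bounded Lipschitz functions are multipliers on $H^{\nu-3}$, which takes care of the first two terms.

By \eqref{Pb}, $\|Y\|_{C^\gamma}\le C(H)\eta$. Regularizing $|u|$ and integrating by parts, we find
\[
\int_{\{u\neq0\}}|u|^{\gamma-1}(Du)^4dx\le\frac3\gamma\int|u|^\gamma(Du)^2|D^2u|\,dx\le C(H).
\]
Hence $\|DY\|_{L_1}\le C(H)\eta$. Combining the two bounds, we obtain
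\[
\|Y(\cdot+\tau e_k)-Y\|_{L_2}^2\le C(H)\eta^2|\tau|^{1+\gamma}.
\]
This is enough, because $\nu-3<(1+\gamma)/2$.
\end{proof}

\begin{lemma}\label{step}
Fix $\lambda\ge0$. There is $\eps>0$ such that, for every large $n$, there are $H,\eta>0$ with the following property. Let $0\le m\le\lambda\Lambda^{-4/3}$. Let $P,h\in C^\infty(\R)$ vanish at $0$ and satisfy \eqref{Pb} and $\|h\|_{C^3([-H,H])}\le\eta$. Then every prepared function $v$ can be continued to $[-2,0]\times B_6$ as a smooth solution of
\begin{equation}\label{forced}
\Box v+P'(v)v_t-mv+h(v)=-F
\end{equation}
with the same Cauchy data at $t=-2$, in such a way that:

{\rm(i)} there is $b$ as in Lemma \ref{damp}, with $\|b\|_{C^1}\le C_n$;

{\rm(ii)} the function $\widetilde v(t,x)=-\Lambda^{-1}v(t/K,x/K)$, $t\le-2$, is prepared.
\end{lemma}

\begin{proof}
We work on $[-2,0]\times\R^3$ and write $\|e\|_\nu=\sup_t(\|e(t)\|_{H^\nu}+\|e_t(t)\|_{H^{\nu-1}})$. Extend the Cauchy data of $v-l$ to smooth data supported in $B_7$, with norm at most $C\eps$. Multiply the Cauchy data of $l$ by a fixed cut-off that equals $1$ on $B_7$ and is supported in $B_8$. Let $l'$ be the free wave with these data. Then $l'=l$ on $[-2,0]\times B_5$ and $\|l'\|_\nu\le C\Lambda^{3/4}$. The function $V_*=-\Box^{-1}F_*$ satisfies $\|V_*\|_\nu\le C\eps$.

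\emph{The linear problem.} Let $e_1$ and $e_2$ solve
\[
(\Box-m)e_1=m(l'+V_*),\qquad(\Box-m)e_2=mV,
\]
where $e_1$ has the extended data of $v-l$ and $e_2$ has zero data. Then
\[
v^0=l'+V_*+V+e_1+e_2
\]
solves $(\Box-m)v^0=-F$ and has the required Cauchy data on $B_6$. As $m\Lambda^{3/4}\to0$, we have $\|e_1\|_\nu\le C\eps+o(1)$.

By \eqref{V3} and the energy estimate, $\|\partial_{t,x}e_2(t)\|_{H^k}\le C_kmAn^{k-1/2}$ for $k\ge1$. Also $mAn\le C\Lambda^{-1/3}L^3\to0$. Agmon's inequality $\|g\|_{L_\infty}^2\le C\|g\|_{H^1}\|g\|_{H^2}$ now gives
\begin{equation}\label{e2}
|e_2|=o(1),\qquad|\nabla^k\partial_{t,x}e_2|=o(n^k)\quad(0\le k\le3).
\end{equation}

\emph{The nonlinear problem.} We have $\|v^0\|_\nu\le C_n$, and we look for $v=v^0+e_3$. Let $\mathcal S(t)$ be the sine propagator of $\Box-m$. Then \eqref{forced} takes the form
\begin{align*}
e_3(t)={}&\mathcal S(t+2)P(v^0(-2))\\
&-\int_{-2}^t\big[\mathcal S'(t-\tau)P(v(\tau))+\mathcal S(t-\tau)h(v(\tau))\big]d\tau .
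\end{align*}
Consider the set of functions $e_3$ supported in $\{|x|\le10+t\}$ with $\|e_3\|_{L_\infty(H^\nu)}\le\eps$. It is complete in the metric of $L_\infty(L_2)$. Choose $H=H(n)$ so that Lemma \ref{sup} applies to $v^0(t)+e_3(t)$ for all such $e_3$. On this set
\[
\|P(v)\|_{H^\nu}+\|h(v)\|_{H^3}\le C_n\eta .
\]
So the right-hand side of the integral equation has $\|\cdot\|_\nu$-norm at most $C_n\eta$. It is also $C\eta$-Lipschitz in $L_\infty(L_2)$. For small $\eta=\eta(n)$ we obtain a fixed point with $\|e_3\|_\nu\le\eps$.

The solution $v$ is smooth, since it is bounded in $C^1$ and the data, $P$, $h$ and $F$ are smooth. By Sobolev's embedding and the equation, $\|v\|_{C^2}\le C_n$.

\emph{Proof of} (i). On $[-2,0]\times B_5$ we have $v=\bar v+V$, where
\[
\bar v=l+e_2+(V_*+e_1+e_3),\qquad\|V_*+e_1+e_3\|_\nu\le C\eps+o(1).
\]
Here $C$ does not depend on $\eps$. We fix $\eps$ so small that \eqref{bar} holds for large $n$, and apply Lemma \ref{damp}.

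\emph{Proof of} (ii). For a fixed $\beta>\frac32$ we have $\|g(\cdot/K)\|_{H^\beta(B_6)}\le C\|g\|_{H^\beta(\R^3)}$. Together with \eqref{e2}, this shows that the Cauchy data of $\Lambda^{-1}\bar v(t/K,x/K)$ at $t=-2$ are $O(\Lambda^{-1/4})$ in $H^\nu(B_6)\times H^{\nu-1}(B_6)$. By \eqref{V1}, $\widetilde v$ satisfies \eqref{P1} with $c=c_*$ and $p=p_*$.

Now let $|x|\le2$. For $-2K\le t\le-2$, \eqref{V2} gives
\[
-o(1)\le\widetilde v(t,x)\le\widetilde v(-2,x)+o(1).
\]
For $t\le-2K$, \eqref{P2} gives $|\widetilde v(t,x)|\le C\Lambda^{-1/4}$, while $\widetilde v(-2,x)\ge5$. Hence $\widetilde v$ satisfies \eqref{P2}.
\end{proof}

From now on $f$ is as in Theorem \ref{main}. We put
\[
\lambda=-f'(0),\qquad f_1(s)=f(s)+\lambda s,\qquad\sigma_0(s)=\kappa(1+s^2)^{r/2},
\]
where $0<\kappa\le1$. Let $\mu$ be the positive root of $\mu^2+\kappa\mu=\lambda-\lambda_1$. It is bounded above and below by positive constants independent of $\kappa$.

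\begin{lemma}\label{unst}
There is a smooth function $\Psi(z,x)$, defined for small $z$ and $x\in\overline\Omega$, with $\Psi(0,\cdot)=0$ and $\Psi_z(0,\cdot)=\varphi_1$, such that $w=\Psi(\delta e^{\mu t},x)$ solves \eqref{eq}, \eqref{bc} with $\sigma=\sigma_0$, for $t\le0$ and small $\delta$.
\end{lemma}

\begin{proof}
This is the usual construction of the strong unstable manifold. Write the equation as $\xi'=\mathcal L\xi+\mathcal Q(\xi)$ in $\HH_1$, where $\xi=(w,w_t)$ and
\[
\mathcal Q(\xi)=\big(0,\ (\kappa-\sigma_0(w))w_t-f_1(w)\big).
\]
The map $\mathcal Q$ is smooth and vanishes to second order at $0$, and $\|e^{t\mathcal L}\|\le Ce^{3\mu t/2}$ for $t\ge0$. Consider the equation
\[
\xi(t)=ze^{\mu t}(\varphi_1,\mu\varphi_1)+\int_{-\infty}^te^{(t-\tau)\mathcal L}\mathcal Q(\xi(\tau))\,d\tau
\]
in the space with norm $\sup_{t\le0}e^{-\mu t}\|\xi(t)\|_{\HH_1}$. By the implicit function theorem it has a unique small solution $\xi_z$, which depends smoothly on $z$. Uniqueness gives $\xi_z(t)=\xi_{ze^{\mu t}}(0)$.

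The first component $\Psi(z)$ of $\xi_z(0)$ is a smooth function of $z$ with values in $H^2\cap H_0^1$. It satisfies
\[
\Delta\Psi=(\mu z\partial_z)^2\Psi+\sigma_0(\Psi)\,\mu z\partial_z\Psi+f(\Psi).
\]
Elliptic regularity makes it smooth with values in every $H^k(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Place the origin at a maximum point of $\varphi_1$. We choose first $n$ large, then $\kappa$ small, and then $\delta>0$ small. For $j\ge0$ put
\[
\ell_j=\Lambda^{-2/3}K^{-j},\qquad M_j=\delta\mu\ell_0\varphi_1(0)\Lambda^j .
\]
We may assume that $B_{6\ell_0}\subset\Omega$ and $M_0\le1$. Note that $\ell_jM_j^r=\ell_0M_0^r\le1$.

\emph{The first prepared function.} Let $u=\Psi(\delta e^{\mu t},x)$ for $t\le-2\ell_0$, and let $v_0(t,x)=M_0^{-1}u(\ell_0t,\ell_0x)$. As $\delta\to0$, $v_0$ converges to
\[
c\,e^{\mu\ell_0t}\varphi_1(\ell_0x)/\varphi_1(0),\qquad c=(\mu\ell_0)^{-1}\asymp\Lambda^{2/3},
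\]
in $C^4((-\infty,-2]\times B_6)$. The limit is positive and increasing in $t$. Since $\nabla\varphi_1(0)=0$, it equals $c+t+O(\ell_0)$ in $C^4$ near $t=-2$. So $v_0$ is prepared.

\emph{The iteration.} Define $m_j=\lambda\ell_j^2$ and
\[
P_j(s)=\ell_j\int_0^s\sigma_0(M_j\tau)\,d\tau,\qquad h_j(s)=(-1)^j\ell_j^2M_j^{-1}f_1((-1)^jM_js).
\]
We have
\[
|P_j^{(k+1)}(s)|\le C\kappa\,\ell_jM_j^k(1+M_j|s|)^{r-k}\qquad(0\le k\le3).
\]
Since $\ell_j(1+M_j^r)\le2$, the left-hand side of \eqref{Pb} for $P_j$ is at most $C(H)\kappa$. Since $f_1(0)=f_1'(0)=0$ and $f''$, $f'''$ are bounded,
\[
\|h_j\|_{C^3([-H,H])}\le C(H)\ell_j^2(M_j+M_j^2)\le C(H)M_0 .
\]
Thus, for small $\kappa$ and $\delta$, Lemma \ref{step} applies to $m_j,P_j,h_j$ for all $j$. It continues $v_j$ to $t\le0$, gives a function $b_j$, and produces the next prepared function $v_{j+1}=\widetilde v_j$.

\emph{The coefficient.} Set
\begin{equation}\label{sigma}
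\sigma(x,s)=\sigma_0(s)+\sum_{j\ge0}\ell_j^{-1}\,b_j\big(x/\ell_j,\ (-1)^js/M_j\big).
\end{equation}
The $j$-th term is supported in
\[
\tfrac14\ell_j\le|x|\le2\ell_j,\qquad5M_j\le|s|\le C_nM_j .
\]
These sets are disjoint, and only finitely many of them meet a bounded range of $s$. Hence $\sigma$ is smooth and $\sigma\ge\sigma_0$. As $\|b_j\|_{C^1}\le C_n$ and $\ell_j^{-1}$ is a fixed multiple of $M_j^r$, the bounds \eqref{s} and \eqref{ds} hold.

\emph{The solution.} Continue $u$ by
\[
u(t,x)=(-1)^jM_jv_j(t/\ell_j,x/\ell_j)\qquad\text{for }-2\ell_j\le t\le-2\ell_{j+1},\quad|x|\le6\ell_j .
\]
By the definition of $v_{j+1}$, the Cauchy data match at the times $-2\ell_j$. Moreover, the same formula remains valid for all $t\le-2\ell_j$ and $|x|\le6\ell_j$.

By \eqref{b2}, the $j$-th term of \eqref{sigma} vanishes along $u$ for $t\le-2\ell_j$. In particular, $u$ solves \eqref{eq}, \eqref{bc} for $t\le-2\ell_0$. Now let $|x|\le-t$ and $-2\ell_j\le t\le-2\ell_{j+1}$. The terms of \eqref{sigma} with index greater than $j$ vanish along $u$, as we just saw. Those with index smaller than $j$ vanish because $|x|\le2\ell_j<\ell_{j-1}/4$. By \eqref{b1}, equation \eqref{forced} for $v_j$ is then exactly the rescaled equation \eqref{eq}. So $u$ is a classical solution of \eqref{eq} in the cone $\{-2\ell_0\le t<0,\ |x|\le-t\}$.

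Let $w$ be the weak solution on $\R$ that equals $u$ for $t\le-2\ell_0$. It is bounded in $\HH$, so it lies on $\mathcal A$ by Theorem \ref{wp}. By Lemma \ref{comp}(ii), $w=u$ in the cone. Since $v_j(-2,\cdot)\ge5$ on $B_2$,
\[
\|w(-2\ell_j)\|_{L_p(\Omega)}\ge M_j\ell_j^{3/p}=\text{const}\cdot\ell_j^{3/p-1/r}\to\infty\qquad\text{for }p>3r .
\]
The remaining assertions follow from Sobolev's embedding theorem.
\end{proof}

For Remark \ref{whole}, take $f=0$ and $m_j=h_j=0$. Start the same iteration with any bounded, positive, nondecreasing $v_0(t)$ that equals $10+t$ near $t=-2$, and cut off the data outside the base of the cone. A solution of \eqref{vel} in the cone is $y=y_0+\int_{-2\ell_0}^tu$, where $\Delta y_0=u_t+\Sigma(x,u)$ at $t=-2\ell_0$.

\section{Loss of regularity for coefficients independent of $x$}

We may assume that $0\in\Omega$. The equation
\begin{equation}\label{lin}
U_{tt}+U_t-\Delta U-\lambda U=0
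\end{equation}
has the solution $e^{\lambda(t-x_1)}$, all of whose level sets are characteristic. Along such a solution an oscillation of $\sigma$ is resonant. We first imitate this solution by one that satisfies the boundary condition and decays as $t\to-\infty$.

\begin{lemma}\label{jet}
For every integer $N\ge1$ there are $\lambda>0$ and a solution of \eqref{lin} of the form $U=\sum a_ke^{\mu_kt}\varphi_k$, with finitely many terms and all $\mu_k>0$, such that
\[
U=e^{\lambda(t-x_1)}+O\big((|t|+|x|)^N\big)\qquad\text{near }(0,0).
\]
\end{lemma}

\begin{proof}
Let $J_k\in\R^q$ be the $N$-jet of $\varphi_k$ at $0$, where $q$ is the dimension of the space of $N$-jets. For every $k_0$, the vectors $J_k$ with $k\ge k_0$ span $\R^q$. Otherwise a nonzero distribution supported at $0$ would annihilate all these $\varphi_k$. It would then be a finite sum of eigenfunctions, which is impossible.

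We can therefore choose index sets $I_1,I_2$ such that $\{J_k\}_{k\in I_1}$ and $\{J_k\}_{k\in I_2}$ are bases, and all eigenvalues with index in $I_2$ exceed those with index in $I_1$. For $\lambda$ larger than all these eigenvalues put
\[
\rho_k=\sqrt{\lambda+\tfrac14-\lambda_k},\qquad\mu_k=\rho_k-\tfrac12>0 .
\]
Then $e^{\mu_kt}\varphi_k$ solves \eqref{lin}. Let $D(\lambda)$ be the determinant of the $2q$ vectors $(J_k,\rho_kJ_k)$, $k\in I_1\cup I_2$.

Suppose that $D$ vanishes identically. Continue it analytically along a loop that encloses the branch points belonging to $I_2$ and no others. We find that $D$ still vanishes when $\rho_k$ is replaced by $-\rho_k$ for $k\in I_2$. Dividing by $\lambda^{q/2}$ and letting $\lambda\to\infty$, we conclude that the vectors $(J_k,J_k)$, $k\in I_1$, and $(J_k,-J_k)$, $k\in I_2$, are dependent. This is false.

So $D(\lambda)\ne0$ for some admissible $\lambda$. For this $\lambda$ we can prescribe the $N$-jets of both $U(0,\cdot)$ and $U_t(0,\cdot)$ at $0$, and we take those of $e^{\lambda(t-x_1)}$. By \eqref{lin}, they determine the Taylor polynomial of $U$ of degree $N$.
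\end{proof}

\begin{proof}[Proof of Theorem \ref{hold}]
Fix $a\in(\alpha,\beta)$ and an integer $N$ with $14/N<\min\{a,\beta-a\}$. Take $\lambda$ and $U$ from Lemma \ref{jet}, and let $f\in C_0^\infty(\R)$ equal $-\lambda s$ for $|s|\le1$. Let $\omega$ be as in Lemma \ref{comp}, and fix $P\geq1$ with $P\min\mu_k\ge\omega+1$.

\emph{The coefficient.} Let $\delta_j=(8\sup_{t\le1}\|U(t)\|_{L_\infty})^{-j}$. Take $\zeta\in C_0^\infty(\frac12,2)$ equal to $1$ near $1$, and put
\[
g_j(s)=\delta_jK_j^{-1-a}\,\zeta(s/\delta_j)\sin\big(\lambda^{-1}K_j\log(s/\delta_j)\big),\qquad\sigma=1+\sum_{j\ge1}g_j' .
\]
The numbers $1=K_0<K_1<\dots$ are chosen in turn. Below, $C_j$ denotes constants that may depend on $j$, but not on any of the $K_i$. We have
\[
|g_j'|\le C_jK_j^{-a},\qquad\|g_j'\|_{C^\alpha}\le C_jK_j^{\alpha-a},\qquad|g_j(s)|\le C_jK_j^{-1-a}|s|^P .
\]
So we may require
\begin{equation}\label{Kj}
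\|g_j'\|_{C^\alpha}\le2^{-j-1},\qquad|g_j(s)|\le2^{-j}K_{j-1}^{-2}|s|^P .
\end{equation}
Then $\sigma\in C^\alpha$ and $|\sigma-1|\le\frac12$. One more largeness condition on $K_j$ is imposed at the end.

\emph{A trajectory close to $\delta_jU$.} Fix $j$, and write $K=K_j$ and $v=\delta_jU$. For $t\le1$ we have $|v|\le\delta_{j-1}/8$, so $g_i(v)=0$ for $i<j$. Therefore $v$ solves \eqref{eq} with right-hand side $\partial_tR$, where
\[
R=\sum_{i\ge j}g_i(v),\qquad\|R(t)\|\le C_jK^{-1-a}e^{(\omega+1)t}.
\]
Apply Lemma \ref{comp}(i) to the solution that has the Cauchy data of $v$ at $t=-T$. These solutions are bounded in $\HH$ uniformly in $T$. Letting $T\to\infty$ along a subsequence, we obtain a trajectory $w$ on $\mathcal A$ with
\begin{equation}\label{close}
\|w(t)-v(t)\|\le C_jK^{-1-a}\qquad(t\le1).
\end{equation}

\emph{The resonance.} Suppose that the first components of the points of $\mathcal A$ are bounded by $M$ in $H^{1+\beta}(\Omega)$. Let $\rho=K^{-2/N}$. Take a nonnegative $\chi\in C_0^\infty(\R^4)$ with integral $1$, and test \eqref{eq} with
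\[
\psi=\chi(t/\rho,x/\rho)\cos K(t-x_1).
\]
This gives
\begin{equation}\label{test}
\iint\sum_ig_i(w)\,\psi_t\,dx\,dt=\iint\big[w(\Box\psi-\psi_t)+f(w)\psi\big]dx\,dt .
\end{equation}
Since the phase is characteristic, $\Box\psi-\psi_t=\operatorname{Re}(e^{iK(t-x_1)}\chi_1)$ with $\|\chi_1\|_{C^2}\le CK\rho^{-3}$. Integration by parts and interpolation give
\[
\Big|\int u\,e^{-iKx_1}\chi_1\,dx\Big|\le CK^{-\tau}\|u\|_{H^\tau}\|\chi_1\|_{C^2}\qquad(0\le\tau\le2)
\]
for any $\chi_1\in C_0^\infty(\Omega)$. We use this with $\tau=1+\beta$ for $w$, and with $\tau=1$ for $f(w)$. It follows that the right-hand side of \eqref{test} is at most $C(1+M)K^{-\beta}\rho^{-3}$ in absolute value.

On the support of $\psi$, Lemma \ref{jet} gives
\[
g_j(v)=\delta_jK^{-1-a}\big(\sin K(t-x_1)+O(K^{-1})\big).
\]
Since $K\rho\to\infty$, for large $K$ we have
\[
\Big|\iint g_j(v)\psi_t\,dx\,dt\Big|\ge\tfrac14\delta_jK^{-a}\rho^4 .
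\]
The other contributions to the left-hand side of \eqref{test} are estimated by means of $|\psi_t|\le CK$, \eqref{Kj} and \eqref{close}:
\begin{itemize}
\item The difference $g_j(w)-g_j(v)$ contributes at most $C_jK^{-2a}$.
\item The terms with $i>j$ contribute at most $CK^{-1}$.
\item The sum over $i<j$ is bounded by $1$ and vanishes unless $|w-v|\ge\delta_{j-1}/4$. It is therefore at most $C_j|w-v|^2$, and contributes at most $C_jK^{-1-2a}$.
\end{itemize}
Altogether,
\begin{equation}\label{last}
K^{-a}\rho^4\le C_j(1+M)\big(K^{-2a}+K^{-1}+K^{-\beta}\rho^{-3}\big).
\end{equation}
By the choice of $N$, each term in the last bracket is $o(K^{-a}\rho^4)$ as $K\to\infty$. Our last requirement is that $K_j$ be so large that $K^{-a}\rho^4$ is at least $jC_j$ times this bracket. Then \eqref{last} gives $j\le1+M$ for every $j$, which is a contradiction.

Finally, let $\beta>\frac12$ and add $(|s|-2)_+^4$ to $\sigma$. This does not change $R$ or \eqref{close}. Now $|w|\le CM$ by Sobolev's embedding, so the primitive of the new term, evaluated at $w$, is at most $C(M)|w-v|^2$ in absolute value. Hence \eqref{last} holds with $1+M$ replaced by a constant that depends only on $M$, and the same contradiction follows.
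\end{proof}

\begin{thebibliography}{99}
\bibitem{B} J. M. Ball, \emph{Global attractors for damped semilinear wave equations}, Discrete Contin. Dyn. Syst. 10 (2004), 31--52.
\bibitem{BM} G. Bourdaud and Y. Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. 97 (1991), 351--360.
\bibitem{CIP} M. Cadiot, A. D. Ionescu and S. Palasek, \emph{Finite-time blow-up for the real-valued defocusing energy-supercritical NLW}, arXiv:2610.06678.
\bibitem{GP} S. Gatti and V. Pata, \emph{A one-dimensional wave equation with nonlinear damping}, Glasgow Math. J. 48 (2006), 419--430.
\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch, \emph{Coherent and focusing multidimensional nonlinear geometric optics}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 51--113.
\bibitem{K1} A. Kh. Khanmamedov, \emph{Global attractors for strongly damped wave equations with displacement dependent damping and nonlinear source term of critical exponent}, arXiv:1003.4760.
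\bibitem{K2} A. Kh. Khanmamedov, \emph{A strong global attractor for the 3D wave equation with displacement dependent damping}, Appl. Math. Lett. 23 (2010), 928--934.
\bibitem{LS} J.-L. Lions and W. A. Strauss, \emph{Some non-linear evolution equations}, Bull. Soc. Math. France 93 (1965), 43--96.
\bibitem{LMZ} C. Liu, F. Meng and C. Zhang, \emph{Well-posedness and global attractor for wave equation with displacement dependent damping and super-cubic nonlinearity}, arXiv:2505.07255.
\bibitem{PZ} V. Pata and S. Zelik, \emph{Global and exponential attractors for 3-D wave equations with displacement dependent damping}, Math. Methods Appl. Sci. 29 (2006), 1291--1306.
\bibitem{PZ2} V. Pata and S. Zelik, \emph{Attractors and their regularity for 2-D wave equations with nonlinear damping}, Adv. Math. Sci. Appl. 17 (2007), 225--237.
\bibitem{SZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. 91 (1954), 245--301.
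\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{On blow-up for the supercritical defocusing nonlinear scalar wave equation}, arXiv:2610.19757.
\bibitem{T} T. Tao, \emph{Finite time blowup for a supercritical defocusing nonlinear wave system}, Anal. PDE 9 (2016), 1999--2030.
\bibitem{WY} K. Wakasa and B. Yordanov, \emph{Global regularity for supercritical nonlinear dissipative wave equations in 3D}, arXiv:1606.06886.
\end{thebibliography}

\end{document}
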